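\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\scC}{\mathscr C}
\newcommand{\df}{\stackrel{\rm def.}{=}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Critical level-set percolation and log-concavity]{Critical level-set
percolation on expanders and log-concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

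\begin{abstract}
We give a short proof of the theorems of Goswami and Pal on the bond percolation
associated with the zero-average Gaussian free field on a bounded-degree expander
with $n$ vertices. At level $h$, the largest cluster has volume of order $n^{2/3}$
in the window $|h|=O(n^{-1/3})$. Its volume is at most of order $h^{-2}\log(nh^3)$
above the window and at least of order $|h|n$ below it. We recover their probability
bounds under the same hypotheses. The argument is finite-dimensional and uses no
metric graph, potential theory, exploration process or martingale. Once a union of
clusters is fixed, the level enters its law through one even, log-concave function
of a real variable. This lets us compare different levels directly. Applied to one
cluster, the comparison gives the upper bounds. Applied to the clusters selected by
a ghost field, it gives the lower bound in the window.
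\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}
For the Erd\H{o}s--R\'enyi graph on $n$ vertices, and for Bernoulli percolation on
random regular graphs \cite{NP}, the largest cluster has volume of order $n^{2/3}$
throughout a critical window of relative width $n^{-1/3}$. This article concerns a
dependent model with the same behavior, built from the {\em zero-average Gaussian
free field}. The level-sets of this field were considered on tori by A.~Ab\"acherli
\cite{Ab}. On locally tree-like regular graphs, their off-critical phases were
described by A.~Ab\"acherli and J.~\v{C}ern\'y \cite{AC}, J.~\v{C}ern\'y \cite{Ce}
and G.~Conchon-Kerjan \cite{CK}.

S.~Goswami and D.~Pal \cite{GP} introduced the corresponding bond model, following
the metric graph construction of T.~Lupu \cite{Lu}. Conditionally on the field
$\varphi$, the edges are independent, and $\{x,y\}$ is {\em open at level} $h\in\R$
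with probability
\begin{equation}\label{eq:rule}
1-\exp\big(-2(\varphi(x)-h)_+(\varphi(y)-h)_+\big),\qquad a_+\df\max(a,0).
\end{equation}
They proved mean-field bounds on the largest cluster assuming only bounded degrees
and a spectral gap. Their proof develops a zero-average capacity for compact subsets
of the metric graph and a martingale indexed by such sets, and shows that both are
continuous for the Hausdorff distance. It then constructs a continuous exploration
of all the clusters and, in the spirit of J.~Ding and M.~Wirth \cite{DW}, reduces
the problem by a time change to excursions of Brownian motion. We know of no other
proof. The sequel \cite{GP2}, on the second largest supercritical cluster, works in
the same framework and takes the existence of the giant from \cite{GP}.

Here we prove the main results of \cite{GP} directly from \eqref{eq:rule} and the
density of $\varphi$. The only results that we quote are Pr\'ekopa's theorem and
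Gaussian concentration, both stated in Section~\ref{sec:prelim}.

\subsection{Main results}
Let $\cG=(V,E)$ be a finite, simple, connected graph with $n\ge2$ vertices and
degrees $(d_x)_{x\in V}$. For $f,g\in\R^V$, put
\[
\pi_x\df\frac{d_x}{2|E|},\qquad \bar f\df\sum_{x\in V}\pi_xf(x),\qquad
\cE(f,g)\df\sum_{\{x,y\}\in E}(f(x)-f(y))(g(x)-g(y)),
\]
and $\cE(f)=\cE(f,f)$. The zero-average Gaussian free field $\varphi$ has density
proportional to $e^{-\cE(f)/2}$ on the hyperplane $\{\bar f=0\}$. This is the
normalization of \cite[\S2.4]{GP}. Throughout, we fix $d>1$ and $\lambda>0$ and
assume that the degrees are at most $d$ and the spectral gap is at least $\lambda$,
that is,
\begin{equation}\label{eq:gap}
\max_{x\in V}d_x\le d\qquad\text{and}\qquad
\cE(f)\ge\lambda\sum_{x\in V}d_x(f(x)-\bar f)^2\quad\text{for all }f\in\R^V.
\end{equation}
Write $E^{\ge h}$ for the set of edges open at level $h$. A {\em cluster} is the
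vertex set of a connected component of $(V,E^{\ge h})$, and $\scC^{\ge h}_{\max}$ is
a largest one. The next two statements are Theorems~1.1 and~1.2 of \cite{GP}.

\begin{theorem}[Inside the critical window]\label{thm:main1}
There is $C=C(d,\lambda)<\infty$ with the following property. If $A\in\R$,
$\delta\in(0,1)$ and $n\ge(1+|A|)^8/\delta^3$, then at level $h=An^{-1/3}$,
\begin{equation}\label{eq:main1}
\P\big[\delta n^{2/3}\le|\scC^{\ge h}_{\max}|\le\tfrac1\delta n^{2/3}\big]
\ge1-C(1+|A|)\,\delta^{1/5}.
\end{equation}
\end{theorem}

\begin{theorem}[Outside the critical window]\label{thm:main2}
There are $c,C\in(0,\infty)$, depending only on $d$ and $\lambda$, such that for
every $A\in(1,n^{1/3})$,
\begin{align}
\P\big[|\scC^{\ge h}_{\max}|\le Ch^{-2}\log(nh^3)\big]&\ge1-CA^{-1}
&&\text{if }h=An^{-1/3},\label{eq:sub}\\
\P\big[|\scC^{\ge h}_{\max}|\ge c\,|h|\,n\big]&\ge1-CA^{-1/5}
&&\text{if }h=-An^{-1/3}.\label{eq:super}
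\end{align}
\end{theorem}

The description of the phase transition in \cite[Theorem~1.3]{GP} follows. The
parameter $\delta$ in its critical case is not quantified there, and we take it to
be a sequence tending to zero.

\begin{corollary}[Phase transition on expanders]\label{cor:pt}
Consider a sequence of graphs satisfying \eqref{eq:gap} with $n\to\infty$, a fixed
level $h$, and positive numbers $\delta_n\to0$. With probability tending to one,
$|\scC^{\ge h}_{\max}|$ is at least $c(h,d,\lambda)\,n$ if $h<0$, is at most
$C(h,d,\lambda)\log n$ if $h>0$, and lies between $\delta_nn^{2/3}$ and
$n^{2/3}/\delta_n$ if $h=0$.
\end{corollary}

\subsection{Proof outline}
There are three steps. We indicate for each the earlier ideas on which it draws.

\begin{itemize}[leftmargin=*]
\item {\bf Changing the level.} Fix a union $K$ of clusters lying above level $h$,
together with the values of $\varphi-h$ on it, and let
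$w=\sum_{x\in K}\pi_x(\varphi(x)-h)$ be its {\em weight}. Integrating out the rest
of the field leaves a factor $\rho(h+w)$, and nothing else depends on $h$. We show
that $\rho$ is even and decays like a Gaussian density with variance of order
$1/|K|$. The evenness is the FK--Ising sign symmetry of \eqref{eq:rule}; see
\cite{Lu,LW}. The two bounds on the decay take the place of the capacity bounds in
\cite[Proposition~3.5]{GP}, and one of them uses the same kind of test function.

\smallskip

\item {\bf One cluster.} Raising the level from $0$ to $k^{-1/2}$ reduces by a
constant factor the likelihood of every cluster with $k$ or more vertices. Yet it
changes the probability that a given vertex lies above the level by only
$O(k^{-1/2})$. So the cluster of that vertex has $k$ or more vertices with
probability $O(k^{-1/2})$. This is an analogue, as an inequality, of the exact
relation between cluster capacity and change of level found on transient graphs by
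A.~Drewitz, A.~Pr\'evost and P.-F.~Rodriguez \cite[Theorem~1.1]{DPR}. The same
comparison excludes large clusters for $h>0$ and clusters of intermediate size for
$h<0$. At fixed $h<0$, the latter was done with martingales in \cite{GP2}.

\smallskip

\item {\bf Many clusters.} We mark each cluster of weight $w$ with probability
$1-e^{-\theta w}$. This is a weighted form of the ghost field used for Bernoulli
percolation in \cite{AB} and, on finite graphs, in \cite{BCHSS}. Summing our
comparison over all possible marked sets bounds the probability that the marked set
is small by a ratio of exponential moments of $\sum_x\pi_x(\varphi(x)-h)_+$ at two
levels. This sum does not involve the edges, and Gaussian concentration shows that
the ratio is small. Thus the marked set is large. By the previous step, small
clusters cannot account for its size.
\end{itemize}

Section~\ref{sec:prelim} contains three routine Gaussian estimates. The comparison
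between levels is proved in Section~\ref{sec:level}. In Section~\ref{sec:tails} we
state two tail bounds, deduce the main results from them, and then prove them.

\medskip

\noindent{\em Notations and conventions.} The letters $c,C$ stand for positive,
finite constants that depend only on $d$ and $\lambda$ and may change at each
occurrence. Constants with a subscript keep their value. We write $\E[Y;B]$ for
$\E[Y1_B]$. Note that $2|E|\ge n$ and $\pi_x\le1/2$. Since \eqref{eq:rule} is
non-increasing in $h$, we may couple all levels so that $E^{\ge h}$ shrinks as $h$
grows. We refer to this as {\em monotonicity}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two classical results}
{\em Pr\'ekopa's theorem} \cite[Theorem~6]{Pr} states that if
$f:\R\times\R^m\to[0,\infty)$ is log-concave, then so is
$b\mapsto\int f(b,v)\,dv$. {\em Gaussian concentration} \cite[Theorem~5.5]{BLM}
states that if $Y$ is an $L$-Lipschitz function of a standard Gaussian vector in a
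Euclidean space, then $\E[e^{\theta(Y-\E Y)}]\le e^{\theta^2L^2/2}$ for all
$\theta\in\R$.

\subsection{The shifted field}
Let $\P_h$ be the law of $(\xi,\omega)\df(\varphi-h,E^{\ge h})$. Adding a constant
to a function does not change $\cE$. Hence, under $\P_h$, the field $\xi$ has
density proportional to $e^{-\cE(\xi)/2}$ on $\{\bar\xi=-h\}$, {\em with a
normalizing constant that does not depend on $h$}. Given $\xi$, the edges $\{x,y\}$
are closed independently with probabilities $e^{-2\xi(x)_+\xi(y)_+}$.

Under $\P_h$, we write $\scC_x$ for the cluster of $x$ and $\scC_{\max}$ for a
largest cluster. A cluster is {\em positive} if $\xi>0$ on it. All clusters with
more than one vertex are positive. Define
\[
w(K)\df\sum_{x\in K}\pi_x\xi(x)\quad\text{for }K\subset V,
\qquad X\df\sum_{x\in V}\pi_x\xi(x)_+ .
\]
Thus $X$ is the sum of the weights $w(\scC)$ of the positive clusters.

\begin{lemma}[Gaussian estimates]\label{lem:gauss}
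The following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $c\le\Var\varphi(x)\le C$ for all $x\in V$.
\item $\E_h[e^{\theta X}]\le Ce^{\theta\E_h[X]}$ for all $h\in\R$ and
$|\theta|\le\sqrt n$.
\item There is a constant $C_1$ such that, for $|h|\le1$, the event
\[
\mathsf G\df\{n\,w(\scC)\le C_1(|\scC|+\log n)\text{ for every positive cluster }\scC\}
\]
satisfies $\P_h[\mathsf G]\ge1-1/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $\varphi$ is a standard Gaussian vector in the space $\{\bar f=0\}$ with
inner product $\cE$. For $f$ in this space and $S\subset V$, the Cauchy--Schwarz
inequality and \eqref{eq:gap} give
\begin{equation}\label{eq:lip}
\sum_{x\in S}d_x|f(x)|\le(d|S|/\lambda)^{1/2}\,\cE(f)^{1/2}.
\end{equation}
So $Y_S\df\sum_{x\in S}d_x\varphi(x)$ has variance at most $d|S|/\lambda$, which
includes the upper bound in (i). Testing with $f=1_{\{x\}}-\pi_x$ gives
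$\Var\varphi(x)\ge f(x)^2/\cE(f)\ge1/(4d)$. By \eqref{eq:lip} with $S=V$, the
variable $X$ is a $(d/(\lambda n))^{1/2}$-Lipschitz function of $\varphi$, so (ii)
follows from Gaussian concentration.

A connected set of $m$ vertices is the range of a walk with $2(m-1)$ steps, so there
are at most $nd^{2m}$ such sets. Let $C_0=d/(2\lambda)+\log(2d^2)$. For each such set
$S$, Markov's inequality for $e^{Y_S}$ gives
$\P[Y_S>C_0m+2\log n]\le n^{-2}(2d^2)^{-m}$. Summing over $S$ and $m\ge1$, we see
that with probability at least $1-1/n$, every positive cluster satisfies
\[
n\,w(\scC)\le\sum_{x\in\scC}d_x(\varphi(x)-h)\le(C_0+d)|\scC|+2\log n.\qedhere
\]
\end{proof}

\section{Change of level}\label{sec:level}
For $K\subset V$, let $I_K$ be the event that $K$ is a union of positive clusters.
Equivalently, $\xi>0$ on $K$ and every edge between $K$ and $V\setminus K$ is
closed. The next result is the source of all our bounds.

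\begin{proposition}[Comparison of two levels]\label{prop:level}
Let $K\subset V$, $h,h'\in\R$ and $s>0$. Let $F\ge0$ be a measurable function of
$\xi_{|K}$ and of the states of the edges with both endpoints in $K$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $F$ vanishes unless $(h'+w(K))^2\ge(h+w(K))^2+s$, then
\[
\E_{h'}[F;I_K]\le e^{-\lambda s|K|/2}\,\E_h[F;I_K].
\]
\item If $|K|\le n/(4d^2)$ and $F$ vanishes unless $(h'+w(K))^2\le s$, then
\[
\E_{h'}[F;I_K]\ge e^{-4d^2s|K|}\,\E_h[F;I_K].
\]
\end{enumerate}
\end{proposition}

There is nothing to prove if $K=\emptyset$. The case $K=V$ arises only in (a), where
the left-hand side is zero because $h'+w(V)=0$ under $\P_{h'}$. For the rest of this
section, let $\emptyset\ne K\ne V$ and put
\[
L_K\df\{\psi\in\R^V:\psi_{|K}=0\},\qquad
\partial K\df\{(x,y):x\in K,\ y\notin K,\ \{x,y\}\in E\}.
\]
Fix $z\notin K$. On a hyperplane $\{\bar f=b\}$ of $\R^V$ or of $L_K$, we integrate
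with respect to Lebesgue measure in the coordinates other than $f(z)$. These
measures are carried to one another by translations and by $f\mapsto-f$. For
$u\in(0,\infty)^K$, $\psi\in L_K$ and $b\in\R$, define
\[
H_u(\psi)\df\tfrac12\cE(\psi)+\sum_{(x,y)\in\partial K}u(x)\,|\psi(y)|,
\qquad
\rho_u(b)\df\int_{\psi\in L_K,\ \bar\psi=b}e^{-H_u(\psi)}\,d\psi .
\]
The integral is finite because $\cE$ is positive definite on $L_K$. Since $H_u$ is
even, so is $\rho_u$.

\begin{lemma}[Gaussian bounds on $\rho_u$]\label{lem:rho}
For all $u\in(0,\infty)^K$ and $a,b\in\R$,
\begin{align}
\rho_u(b)&\le e^{-\lambda|K|(b^2-a^2)/2}\,\rho_u(a)
&&\text{if }|a|\le|b|,\label{eq:rho_up}\\
\rho_u(b)&\ge e^{-4d^2|K|b^2}\,\rho_u(a)
&&\text{if }|K|\le n/(4d^2).\label{eq:rho_low}
\end{align}
\end{lemma}

We first show how the proposition follows.

\begin{proof}[Proof of Proposition~\ref{prop:level}]
Write $\xi=u+\psi$ with $u=\xi1_K$ and $\psi\in L_K$, so that $\bar u=w(K)$. Suppose
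that $u>0$ on $K$. Given $\xi$, all the edges leaving $K$ are closed with
probability $\exp(-2\sum_{\partial K}u(x)\psi(y)_+)$. Since
$\cE(u,\psi)=-\sum_{\partial K}u(x)\psi(y)$ and $2t_+-t=|t|$, we have
\[
\tfrac12\cE(\xi)+2\sum_{(x,y)\in\partial K}u(x)\psi(y)_+=\tfrac12\cE(u)+H_u(\psi).
\]
The constraint $\bar\xi=-h$ reads $\bar\psi=-(h+\bar u)$. Integrating over $\psi$
and using that $\rho_u$ is even, we get
\begin{equation}\label{eq:factor}
\E_h[F;I_K]=\frac1Z\int_{(0,\infty)^K}\widehat F(u)\,e^{-\cE(u)/2}\,
\rho_u(h+\bar u)\,du .
\end{equation}
Here $\widehat F(u)$ is the mean of $F$ over the edges inside $K$ given $u$, and $Z$
is the normalizing constant of the field. Neither depends on $h$. Now compare the
integrands at levels $h$ and $h'$ by Lemma~\ref{lem:rho}, with $a=h+\bar u$ and
$b=h'+\bar u$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Keeping only the terms $x\in K$ in \eqref{eq:gap}, we see that the quadratic form
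$\cE(\psi)-\lambda|K|(\bar\psi)^2$ is non-negative on $L_K$, and therefore convex.
Hence $H_u(\psi)-\lambda|K|(\bar\psi)^2/2$ is convex. Apply Pr\'ekopa's theorem in
the linear coordinates $\bar\psi$ and $(\psi(y))_{y\notin K\cup\{z\}}$. It shows
that $e^{\lambda|K|b^2/2}\rho_u(b)$ is log-concave in $b$. Being even, this function
is non-increasing in $|b|$, which is \eqref{eq:rho_up}.

For \eqref{eq:rho_low}, we use the usual symmetrized Cameron--Martin shift. Let $N$
consist of $K$ and its neighbors. Then $\sum_{x\in N}d_x\le2d^2|K|\le n/2$, so
$\pi(N)\df\sum_{x\in N}\pi_x\le1/2$. The function $g=1_{V\setminus N}/(1-\pi(N))$
therefore satisfies $\bar g=1$ and $\cE(g)\le8d^2|K|$. As $g$ vanishes on $N$,
\[
H_u(\psi+bg)=H_u(\psi)+b\,\cE(\psi,g)+\tfrac12b^2\cE(g).
\]
Translating by $bg$ and then averaging over $\psi\mapsto-\psi$, we obtain
\[
\rho_u(b)=e^{-b^2\cE(g)/2}\int_{\psi\in L_K,\ \bar\psi=0}
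e^{-H_u(\psi)}\cosh\big(b\,\cE(\psi,g)\big)\,d\psi
\ge e^{-4d^2|K|b^2}\rho_u(0).
\]
Finally, $\rho_u(0)\ge\rho_u(a)$ by \eqref{eq:rho_up}.
\end{proof}

\section{Tail probabilities for cluster volume}\label{sec:tails}
The main results reduce to the following two estimates.

\begin{theorem}[Upper tail]\label{thm:upper}
For all $h\in\R$ and $k>1$,
\begin{equation}\label{eq:upper1}
\P_h[|\scC_{\max}|\ge k]\le C\,\frac nk\,\big(k^{-1/2}+|h|\big).
\end{equation}
If $h\ne0$, then also
\begin{equation}\label{eq:upper2}
\P_h\big[\text{some cluster $\scC$ has $|\scC|\ge k$ and $h\,w(\scC)\ge-h^2/4$}\big]
\le Cnk^{-3/2}e^{-\lambda h^2k/4}.
\end{equation}
\end{theorem}

The condition on the weight in \eqref{eq:upper2} is automatic if $h>0$. If $h<0$, it
says that $w(\scC)\le|h|/4$.

\begin{theorem}[Lower tail]\label{thm:lower}
For $n^{-1/3}\le h\le1$, $k\ge n^{1/3}$ and $0<\theta\le\sqrt n$,
\begin{equation}\label{eq:lower}
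\P_h[|\scC_{\max}|\le k]\le C\big(e^{-c\theta h}+\theta h^2\sqrt k+n^{-1}\big).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
By \eqref{eq:upper1},
$\P_h[|\scC_{\max}|\ge n^{2/3}/\delta]\le C(\delta^{3/2}+|A|\delta)$.
For the other side, let
\[
h_1=(1+|A|)n^{-1/3},\qquad k=\delta n^{2/3},\qquad\theta=\delta^{-1/4}/h_1 .
\]
The hypothesis on $n$ gives $h_1\le1$ and $\delta\ge n^{-1/3}$, so $k\ge n^{1/3}$
and $\theta\le n^{5/12}$. As $h\le h_1$, monotonicity and \eqref{eq:lower} at level
$h_1$ yield
\[
\P_h[|\scC_{\max}|\le k]\le C\big(e^{-c\delta^{-1/4}}+(1+|A|)\delta^{1/4}+\delta^3\big)
\le C(1+|A|)\delta^{1/4}.
\]
This proves \eqref{eq:main1}, even with $1/4$ in place of $1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
By enlarging $C$, we may assume that $A\ge2$. If $h=An^{-1/3}$, take
$k=\max(1,8/\lambda)\,h^{-2}\log(A^3)$. Then $k\ge h^{-2}>1$, and the right-hand
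side of \eqref{eq:upper2} is at most $CA^3A^{-6}$. Since $A^3=nh^3$, this gives
\eqref{eq:sub}.

If $h=-An^{-1/3}$, take $k=n^{2/3}/A\ge n^{1/3}$. By Theorem~\ref{thm:main1} at
level $0$ with $\delta=1/A$, and by monotonicity, there is a cluster $\scC$ with
$|\scC|\ge k$, except with probability $CA^{-1/5}$. By \eqref{eq:upper2}, all such
clusters have $w(\scC)>|h|/4$, except with probability $CA^{3/2}e^{-\lambda A/4}$.
The event $\mathsf G$ fails with probability at most $1/n\le A^{-3}$. Outside these
three exceptional events,
\[
|h|n/4<n\,w(\scC)\le C_1(|\scC|+\log n)\le C|\scC|,
\]
where the last step uses $|\scC|\ge n^{1/3}$. This gives \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pt}]
For $0<|h|<1$, use Theorem~\ref{thm:main2} with $A=|h|n^{1/3}$. Monotonicity then
covers $|h|\ge1$. For $h=0$, use Theorem~\ref{thm:main1} with
$\delta=\max(\delta_n,n^{-1/3})$.
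\end{proof}

\subsection{Upper tail probabilities}
We apply part (a) of Proposition~\ref{prop:level} to the cluster of one vertex
(cf.~\cite[Lemma~7.3]{GP}).

\begin{lemma}[The cluster of a vertex]\label{lem:one}
For all $x\in V$ and $k>1$,
\begin{align}
\P_h[|\scC_x|\ge k]&\le C\big(k^{-1/2}+|h|\big)&&\text{for }h\in\R,\label{eq:one1}\\
\P_h\big[|\scC_x|\ge k,\ h\,w(\scC_x)\ge-h^2/4\big]&\le Ck^{-1/2}e^{-\lambda h^2k/4}
&&\text{for }h\ne0.\label{eq:one2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If the event in \eqref{eq:upper1} or \eqref{eq:upper2} occurs, then the
corresponding event in Lemma~\ref{lem:one} occurs for at least $k$ vertices $x$.
Apply Markov's inequality to the number of these vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
For $K\ni x$, let $F_K$ be the indicator that $\xi>0$ on $K$ and that the open edges
inside $K$ connect $K$. Then $F_K1_{I_K}$ is the indicator of
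$\{\xi(x)>0,\ \scC_x=K\}$.

Let $h'=|h|+k^{-1/2}$. For $w\ge0$ we have $h'+w\ge|h+w|+k^{-1/2}$, so
Proposition~\ref{prop:level}(a) applies to $F_K$ with $s=1/k$. Summing over
$K\ni x$ gives
\[
\P[\varphi(x)>h']\le\E_h\big[e^{-\lambda|\scC_x|/(2k)};\,\xi(x)>0\big]
\le\P[\varphi(x)>h]-(1-e^{-\lambda/2})\,\P_h[|\scC_x|\ge k].
\]
By Lemma~\ref{lem:gauss}(i), $\P[h<\varphi(x)\le h']\le C(h'-h)$, and
\eqref{eq:one1} follows.

Next, $hw\ge-h^2/4$ is equivalent to $(h+w)^2\ge w^2+h^2/2$. Apply
Proposition~\ref{prop:level}(a) to $F_K1_{\{hw(K)\ge-h^2/4\}}$, with the levels
$(0,h)$ in place of $(h,h')$ and with $s=h^2/2$. Summing over $K\ni x$ with
$|K|\ge k$ bounds the left-hand side of \eqref{eq:one2} by
$e^{-\lambda h^2k/4}\,\P_0[|\scC_x|\ge k]$. Now use \eqref{eq:one1} at level $0$.
\end{proof}

\subsection{Lower tail probabilities}
Let $h$, $k$ and $\theta$ be as in Theorem~\ref{thm:lower}. We may assume that
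$n\ge64d^6$, since otherwise the term $Cn^{-1}$ makes \eqref{eq:lower} trivial.

Given $(\xi,\omega)$, {\em mark} each positive cluster $\scC$ independently with
probability $1-e^{-\theta w(\scC)}$. We do this under $\P_a$ for every level $a$,
and keep the same notation for the enlarged measure. Let $\cM$ be the union of the
marked clusters, and let
\[
\mathsf S\df\big\{|\cM|+n\,w(\cM)\le h^{-2}\big\}.
\]

\begin{lemma}[The marked set is large]\label{lem:ghost}
We have $\P_h[\mathsf S]\le Ce^{-c\theta h}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A positive cluster $\scC$ is marked with probability at most $\theta w(\scC)$. On
the event $\mathsf G\cap\{|\scC_{\max}|\le k\}$, Markov's inequality therefore gives
\begin{align*}
\P_h[\mathsf S^c\mid\xi,\omega]
&\le h^2\sum_{\scC}\theta w(\scC)\big(|\scC|+n\,w(\scC)\big)
\le\frac{C\theta h^2}{n}\sum_{\scC}\big(|\scC|^2+\log^2n\big)\\
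&\le C\theta h^2\Big(\frac1n\sum_{x\in V}\min(|\scC_x|,k)+\log^2n\Big),
\end{align*}
where $\scC$ ranges over the positive clusters. By monotonicity and \eqref{eq:one1}
at level $0$,
\[
\E_h[\min(|\scC_x|,k)]\le1+\int_1^k\P_0[|\scC_x|\ge t]\,dt\le C\sqrt k .
\]
Also $\log^2n\le C\sqrt k$, because $k\ge n^{1/3}$. Hence
$\P_h[\mathsf S^c\cap\mathsf G\cap\{|\scC_{\max}|\le k\}]\le C\theta h^2\sqrt k$.
Adding the bounds on $\P_h[\mathsf S]$ and $\P_h[\mathsf G^c]$ from
Lemmas~\ref{lem:ghost} and~\ref{lem:gauss}(iii) proves \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ghost}]
The weights of the positive clusters add up to $X$. So for every level $a$ and every
$K\subset V$,
\[
\P_a[\cM=K\mid\xi,\omega]=1_{I_K}\,e^{-\theta X}
\prod_{\scC\subset K}\big(e^{\theta w(\scC)}-1\big),
\]
where $\scC$ ranges over the components of the graph formed by $K$ and the open
edges inside it. Let $F_K$ equal this product over $\scC$ if $\xi>0$ on $K$ and
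$|K|+n\,w(K)\le h^{-2}$, and let $F_K=0$ otherwise. Then $F_K\ge0$ depends only on
the configuration inside $K$, and
\begin{equation}\label{eq:ghost}
\E_a[e^{\theta X};\mathsf S]=\sum_{K\subset V,\ |K|\le h^{-2}}\E_a[F_K;I_K]
\qquad\text{for every }a\in\R.
\end{equation}
The sets in this sum satisfy $|K|\le n^{2/3}\le n/(4d^2)$. Moreover, $F_K$ vanishes
unless $0\le w(K)\le1/(nh^2)\le h$. Thus Proposition~\ref{prop:level}(b) applies to
each term with $h'=2h$ and $s=9h^2$, and $s|K|\le9$. Using \eqref{eq:ghost} at $a=h$
and at $a=2h$, we conclude that
\[
\E_h[e^{\theta X};\mathsf S]\le e^{36d^2}\,\E_{2h}[e^{\theta X}].
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:gauss}(ii) now give
\[
\P_h[\mathsf S]^2\le\E_h[e^{\theta X};\mathsf S]\;\E_h[e^{-\theta X}]
\le C\exp\big(-\theta\,(\E_h[X]-\E_{2h}[X])\big).
\]
Finally, by Lemma~\ref{lem:gauss}(i) and since $0<h\le1$,
\[
\E_h[X]-\E_{2h}[X]
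=\sum_{x\in V}\pi_x\int_h^{2h}\P[\varphi(x)>t]\,dt\ge ch.\qedhere
\]
\end{proof}

\end{document}
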